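\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Fsk}{\mathbf{Fsk}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fc}{\mathbf{F}^{\mathrm{cl}}}
\newcommand{\cx}{\mathcal X}
\newcommand{\cv}{\mathcal V}
\newcommand{\crr}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\ck}{\mathcal K}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\br}{\mathsf{br}}
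\newcommand{\tL}{{\otimes}\mathsf L}
\newcommand{\tR}{{\otimes}\mathsf R}
\newcommand{\hL}{\mathsf{homL}}
\newcommand{\hR}{\mathsf{homR}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{Free skew monoidal categories with braidings and internal homs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Lack studied the morphisms of the free skew monoidal category as functions subject to explicit conditions. We give a description of this kind for the free plain, symmetric, and braided skew monoidal categories on any small category, each with or without internal homs. It follows that a formal diagram for braided skew monoidal closed categories commutes exactly when its two sides have the same tangle. In the plain and symmetric cases the Kelly--Mac Lane graph suffices. No restriction is placed on the unit. Specialising to the original case, we also correct one of the conditions of Bourke and Lack.
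\end{abstract}
\maketitle

\section{Introduction}

In a skew monoidal category \cite{Sz}, the tensor product $AB$ and the unit $I$ come with natural maps
\[ \alpha\colon (AB)C\to A(BC),\qquad \lambda\colon IA\to A,\qquad \rho\colon A\to AI \]
which obey Mac Lane's five axioms but need not be invertible. Such a category is \emph{closed} if each functor $A\mapsto AB$ has a right adjoint $[B,-]$, as in \cite{Street}. It is \emph{braided} if it has coherent isomorphisms $(AB)C\cong(AC)B$, as in \cite{BLbraid}.

Many of the main examples carry both kinds of extra structure. This is so for those which come from 2-dimensional universal algebra and from cobraided bialgebras \cite{Bourke,BLbraid}, and more recently for a skew monoidal structure on Gray-categories \cite{BLo}. One would therefore like to know what the canonical maps in such a category are, and when two of them agree. This is the problem of describing the free structures.

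Without braidings or homs, the free structure $\Fsk$ on one object was constructed by Lack and Street \cite{LS}, who showed that its morphisms are determined by functions between finite ordinals. Bourke and Lack \cite[Theorems~4.10 and~4.11]{BL} gave explicit conditions on a function for it to be a morphism. Subsequent work has used proof theory. Normal forms for derivations in a sequent calculus were found by Uustalu, Veltri, and Zeilberger \cite{UVZ} for $\Fsk$, by Veltri \cite{V21} in the symmetric case, and by Uustalu, Veltri, and Wan \cite{UVW} in the closed case; see also \cite{V23}. These normal forms decide equality, but they are generated inductively rather than characterised by conditions on a function. We know of no earlier description of either kind in the braided case.

Our main result, Theorem~\ref{thm:main}, describes the morphisms explicitly in all six cases: plain, symmetric, or braided, and closed or not. The leaves of a pair of objects are divided into negative and positive ones. A morphism is then a function from negative to positive leaves with linearly ordered fibres, together with, in the braided case, a family of words in a free group. These data must satisfy conditions on the order of certain symbols and a single equation in the group. We call such a structure a \emph{net}.

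One consequence is that the free braided skew monoidal closed category on an object has a faithful functor to tangles, while the plain and symmetric ones have faithful functors to graphs. For ordinary symmetric monoidal closed categories the latter statement is false, and the theorem of Kelly and Mac Lane \cite{KM} has to restrict the occurrences of the unit. Another consequence is that the morphisms of $\Fsk$ are maps of planar rooted trees preserving both the left-to-right order and the ancestor order. This shows that the inequality in the theorems of \cite{BL} needs to be strengthened: see Remark~\ref{rmk:correction}.

Several of our tools are borrowed. The sequent calculus is that of \cite{UVZ,UVW} with a rule for braids, and our use of cut elimination follows \cite{KM}. Conditions (c)--(e) in the definition of a net are relatives of Lamarche's criterion for essential nets \cite{Lam}. The encoding of braids by words is Artin's \cite{Artin}, and crossed $G$-sets were used to model a braided lambda calculus by Hasegawa \cite{H21}. The closest precedent for our result on tangles is the theorem of Melli\`es \cite{Mel} for ribbon dialogue categories.

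\section{Background on braidings and internal homs}

This section fixes notation and collects three essentially standard ingredients.

\subsection{The six free structures}

We write the tensor product by juxtaposition and composition by $\circ$. The skew monoidal axioms are
\begin{gather*}
1\alpha\circ\alpha\circ\alpha1=\alpha\circ\alpha,\qquad \lambda\circ\alpha=\lambda1,\qquad \alpha\circ\rho=1\rho,\\
1\lambda\circ\alpha\circ\rho1=1,\qquad \lambda_I\circ\rho_I=1.
\end{gather*}
A \emph{braiding} is a natural isomorphism $s\colon(AB)C\to(AC)B$ such that
\begin{gather}
s\circ s1\circ s=s1\circ s\circ s1,\label{eq:YB}\\
s\circ\alpha=\alpha1\circ s\circ s1,\qquad s\circ\alpha1=\alpha\circ s1\circ s,\label{eq:hex}\\
1s\circ\alpha\circ\alpha1=\alpha\circ\alpha1\circ s.\label{eq:strong}
\end{gather}
It is a \emph{symmetry} if $s\circ s=1$. By \cite[Section~2]{BLbraid}, every braiding satisfies
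\begin{equation}\label{eq:unit}
s\circ\rho=\rho1,\qquad s\circ\rho1=\rho.
\end{equation}
In a closed category we write $\epsilon\colon[B,A]B\to A$ for the counit. Right adjoints in the other variable of the tensor product are not considered in this paper.

Fix a \emph{flavour}: plain, symmetric, or braided. By a \emph{braid} on $k$ strands we mean an element of the trivial group, the symmetric group, or the braid group, respectively. For a small category $\cx$, let $\F(\cx)$ be the free skew monoidal category of the given flavour and $\Fc(\cx)$ the free closed one. Freeness refers to functors preserving all structure strictly.

The objects are \emph{formulas}, built from $I$ and the objects of $\cx$ using the tensor and, in the closed case, the hom. The morphisms are generated by those of $\cx$ and the structure maps, under composition, tensor, and hom. We treat all six cases together; any mention of homs or of $s$ is to be ignored when these are absent. We write $\cx_+$ for the disjoint union of $\cx$ with a terminal category whose object is $I$.

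\subsection{Substitution}

For a list $\Gamma=(B_1,\ldots,B_k)$ write $A\Gamma$ for $(\cdots(AB_1)\cdots)B_k$. By $\theta\colon\Gamma\Rightarrow\Gamma'$ we mean a family $\theta_A\colon A\Gamma\to A\Gamma'$ natural in $A$. Its \emph{whiskerings} are the families $\theta_{A\Delta_0}\Delta_1$, for lists $\Delta_0$ and $\Delta_1$. By \eqref{eq:YB} and naturality, each braid $\beta$ induces a family $\beta\colon\Gamma\Rightarrow\beta\Gamma$, composed of whiskerings of $s^{\pm1}$.

Let $\alpha^\Gamma\colon(AB)\Gamma\to A(B\Gamma)$ be the iterated associativity map. For $g\colon I\Gamma\to B$ define $\bar g\colon\Gamma\Rightarrow(B)$ by
\[ \bar g_A\colon\ A\Gamma\xrightarrow{\rho\Gamma}(AI)\Gamma\xrightarrow{\alpha^\Gamma}A(I\Gamma)\xrightarrow{1g}AB. \]

\begin{lemma}\label{lem:bar}
Let $g\colon I\Gamma\to B$.
\begin{enumerate}[(i)]
\item $\lambda\circ\bar g_I=g$.
\item $\overline{f\circ\lambda}=1f$, $\ \overline{1_I}=\rho$, and $\overline{\lambda1}=\alpha$.
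\item If $\theta\colon\Gamma'\Rightarrow\Gamma$ is a braid or a whiskering of some $\bar h$, then $\overline{g\circ\theta_I}=\bar g\circ\theta$.
\item If $\theta$ is a whiskering of $\bar g$ and $\beta$ is a braid on its codomain, then $\beta\circ\theta=\theta'\circ\beta'$ for a whiskering $\theta'$ of $\bar g$ and a braid $\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\lambda\circ\alpha^\Gamma=\lambda\Gamma$ and $\lambda_I\circ\rho_I=1$. Part (ii) follows from $1\lambda\circ\alpha\circ\rho1=1$ and naturality.

Observe that $\bar g$ is a composite of whiskerings of the \emph{basic} families
\[ \rho\colon()\Rightarrow(I),\qquad \alpha\colon(B,C)\Rightarrow(BC),\qquad 1f\colon(B)\Rightarrow(C). \]
Call $\theta\colon\Gamma'\Rightarrow\Gamma$ \emph{strong} if $\alpha^\Gamma\circ\theta_{AB}=1\theta_B\circ\alpha^{\Gamma'}$ for all $A,B$. Strong families are closed under composition and, by naturality, under whiskering. The basic families are strong by $\alpha\circ\rho=1\rho$, the pentagon, and naturality of $\alpha$, while $s^{\pm1}$ is strong by \eqref{eq:strong}. For strong $\theta$ we have
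\[ \overline{g\circ\theta_I}=1g\circ\alpha^\Gamma\circ\theta_{AI}\circ\rho\Gamma'=\bar g\circ\theta, \]
which proves (iii).

For (iv) we may take $\beta$ to be a single crossing. If it does not involve the entry $B$, use naturality. Otherwise it moves a neighbouring entry across $B$. Now moving an entry across a list by a sequence of maps $s$, in either direction, commutes with any whiskered basic family applied to that list: this is \eqref{eq:unit}, \eqref{eq:hex}, and naturality. On inverting, the same holds for $s^{-1}$. Hence these movements commute with $\bar g$.
\end{proof}

\subsection{The Artin action}

Let $G$ be the free group on a finite set of generators $x_n$; in the symmetric case, take instead the free abelian group. A generator \emph{occurs} in an element if it appears in its reduced form. Braids act on tuples in $G$, with the $j$th generator $\sigma_j$ replacing the entries $(y,z)$ in positions $j,j+1$ by $(yzy^{-1},y)$. We write $u\sim v$ if the tuples $u$ and $v$ lie in the same orbit, and $uv$ for their concatenation. The action preserves the product of a tuple, and the property of being part of a basis of a given subgroup.

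A \emph{graded list} is a tuple of conjugates of distinct generators; in the plain case we require the entries to be generators themselves. The set of these generators is its \emph{support}. The following is a relative form of a theorem of Artin, with the same proof.

\begin{lemma}\label{lem:artin}
Let $u$ and $v$ be graded lists with the same support and the same product, and suppose that $u$ is part of a basis of $G$. Then $v=\beta u$ for a unique braid $\beta$.
\end{lemma}

\begin{proof}
The plain and symmetric cases are clear. In the braided case, uniqueness is Artin's theorem that only the trivial braid on $k$ strands fixes a basis of a free group of rank $k$ \cite{Artin}.

For existence, write all words in a basis extending $u=(u_1,\ldots,u_k)$. Choose $v'\sim v$, with reduced entries $v'_j=h_ju_{\tau j}h_j^{-1}$ for a permutation $\tau$, so that $\sum|h_j|$ is least. Suppose that a middle letter is cancelled when $v'_jv'_{j+1}$ is reduced. The two middle letters cannot cancel each other, so as reduced words either
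\[ h_{j+1}=h_ju_{\tau j}^{-1}b\qquad\text{or}\qquad h_j=h_{j+1}u_{\tau(j+1)}b. \]
In the first case $v'_jh_{j+1}=h_jb$, and $\sigma_j$ lowers the sum. In the second $(v'_{j+1})^{-1}h_j=h_{j+1}b$, and $\sigma_j^{-1}$ does so. Thus all $k$ middle letters survive in the reduced form of $v'_1\cdots v'_k$. This reduced form is $u_1\cdots u_k$, so $h_1$ and all the $h_j^{-1}h_{j+1}$ are trivial, and $v'=u$.
\end{proof}

\subsection{Models from ribbon categories}\label{sec:models}

An object $O$ of a strict ribbon category $\cv$ gives a braided skew monoidal closed category $\cv_O$; its skew monoidal structure is an instance of warping \cite{LSwarp}. The unit is $O$, the product of $A$ and $B$ is $A\otimes O^*\otimes B$, and $[B,A]=A\otimes(O^*\otimes B)^*$. The map $\alpha$ is the identity, $\lambda$ and $\rho$ come from $O\otimes O^*\to1$ and $1\to O^*\otimes O$, and $s$ braids $O^*\otimes B$ past $O^*\otimes C$. The axioms reduce to the triangle equations for the duality and the axioms for the braiding of $\cv$. If $\cv$ is symmetric, so is $\cv_O$.

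For a group $H$, a \emph{crossed $H$-set} is an $H$-set with a \emph{degree} map $|\cdot|$ to $H$ satisfying $|hy|=h|y|h^{-1}$. These form a ribbon category $\crr(H)$, whose morphisms are the $H$-invariant relations which relate only elements of equal degree \cite{FY,H12}. The tensor product is the cartesian product, with $|(y,z)|=|y||z|$, and the braiding is $(y,z)\mapsto(|y|z,y)$. The dual of an object is the same $H$-set with inverted degrees, and the units and counits are the diagonal relations. We make tensors and duals strict by taking lists of crossed $H$-sets as objects.

\section{Derivations}

A \emph{sequent} $A\mid\Gamma\vdash C$ consists of a formula $A$, called the \emph{stoup}, a list $\Gamma$ of formulas, called the \emph{context}, and a formula $C$, called the \emph{succedent}. A \emph{derivation} is a tree built from the rules below, and it has a \emph{value} $A\Gamma\to C$ in the free category. In the table, $f$ is the value of the main premise and $g$ is that of the side premise.
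\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l|l}
 &\text{main premise}&\text{side premise}&\text{conclusion}&\text{value}\\ \hline
\ax & & & X\mid\ \vdash Y & \text{any } X\to Y\text{ in }\cx_+\\
\pass & B\mid\Gamma\vdash C & & I\mid B,\Gamma\vdash C & f\circ\lambda\Gamma\\
\tL & A\mid B,\Gamma\vdash C & & AB\mid\Gamma\vdash C & f\\
\hL & A\mid\Gamma\vdash C & I\mid\Delta\vdash B & [B,A]\mid\Delta,\Gamma\vdash C & f\circ(\epsilon\circ\bar g)\Gamma\\
\tR & A\mid\Gamma\vdash C & I\mid\Delta\vdash B & A\mid\Gamma,\Delta\vdash CB & \bar g\circ f\Delta\\
\hR & A\mid\Gamma,B\vdash C & & A\mid\Gamma\vdash[B,C] & \text{transpose of }f\\
\br & A\mid\beta\Gamma\vdash C & & A\mid\Gamma\vdash C & f\circ\beta
\end{array}
\]
The morphism in $\ax$ and the braid in $\br$ are part of the derivation. We call $\pass$, $\tL$, $\hL$ the \emph{left rules} and $\tR$, $\hR$ the \emph{right rules}. Premises are pictured above conclusions.

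The next result is in \cite{UVZ,UVW} for the plain flavour. We give a proof which covers braids.

\begin{proposition}\label{prop:cut}
Every morphism $A\to C$ in the free category is the value of a derivation of $A\mid\ \vdash C$.
\end{proposition}

\begin{proof}
We first show that values of derivations are closed under two operations.
\begin{enumerate}[(1)]
\item From $f\colon A\mid\Gamma\vdash B$ and $g\colon B\mid\Delta\vdash C$, form $g\circ f\Delta\colon A\mid\Gamma,\Delta\vdash C$.
\item From $f\colon I\mid\Gamma\vdash B$ and $g\colon A\mid\Delta_0,B,\Delta_1\vdash C$, form $g\circ\bar f_{A\Delta_0}\Delta_1\colon A\mid\Delta_0,\Gamma,\Delta_1\vdash C$.
\end{enumerate}
We use simultaneous induction, first on the size of $B$ and then on the total number of rules.

For (2), consider the last rule of $g$, which cannot be $\ax$. If it is $\pass$ and $\Delta_0$ is empty, then by Lemma~\ref{lem:bar}(i) the composite is operation (1) applied to $f$ and the premise. In every other case $B$ lies in the context of a premise. Apply (2) to that premise, and then a rule of the same kind. The value is correct by Lemma~\ref{lem:bar}(iv) if the rule is $\br$, by Lemma~\ref{lem:bar}(iii) if the premise is a side premise, and by naturality otherwise.

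For (1), if $f$ ends in a left rule or $\br$, apply (1) to its main premise and then reapply the rule. By naturality we may do the same if $g$ ends in a right rule or $\br$. So suppose that $f$ ends in $\ax$ or a right rule, and $g$ in $\ax$ or a left rule. If $B=I$ then $f$ is the identity. If $B$ is in $\cx$ then both are axioms, and we compose in $\cx$. Two cases remain, in which we list main premises first.
\begin{itemize}
\item If $f=\tR(f_1,f_2)$ and $g=\tL(g_1)$, apply (2) to $f_2$ and $g_1$, and then (1) to $f_1$ and the result.
\item If $f=\hR(f_1)$ and $g=\hL(g_1,g_2)$, apply (2) to $g_2$ and $f_1$, and then (1) to the result and $g_1$.
\end{itemize}
These operations involve proper subformulas of $B$. They give the required value by naturality of $\bar f_2$ and $\bar g_2$ and the definition of the transpose.

By Lemma~\ref{lem:bar}(ii), for derivable morphisms $f$ and $g$ with empty context we have $fg=\tL(\tR(f,\pass\,g))$ and $[g,f]=\hR(\hL(f,\pass\,g))$. In particular all identities are derivable. Put $j=\pass\,1$. Then
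\begin{gather*}
\lambda=\tL(j),\qquad \rho=\tR(1,1_I),\qquad \alpha=\tL\,\tL\,\tR(1,\pass\,\tR(1,j)),\\
s^{\pm1}=\tL\,\tL\,\br\,\tR(\tR(1,j),j),\qquad \epsilon=\tL\,\hL(1,j),
\end{gather*}
and the unit of the adjunction is $\hR\,\tR(1,j)$. Closure under composition is a case of (1).
\end{proof}

\section{Nets}

Fix formulas $A$ and $C$. We now define the data which will describe the morphisms $A\to C$, and extract such data from a derivation.

\subsection{Formulas as trees}

A \emph{leaf} is an occurrence of an object of $\cx_+$ in a formula, and that object is its \emph{label}. Every formula has a leaf called its \emph{head}, and a list of \emph{arguments}. A leaf is its own head and has no arguments. The formulas $DB$ and $[B,D]$ have the same head as $D$, and their arguments are $B$ followed by those of $D$.

The \emph{components} are $A$, $C$, and, recursively, the arguments of components. Each leaf $k$ of $A$ or $C$ is the head of exactly one component. The heads of the arguments of that component are the \emph{children} of $k$. They form a list $\ch(k)$, with the outermost first. The heads $a$ of $A$ and $c$ of $C$ are the \emph{roots}, and every other leaf $k$ has a parent $\pi k$.

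Declare $a$ to be negative and $c$ positive. The head of an argument has the same sign as its parent if the argument is attached by a tensor, and the opposite sign if it is attached by a hom. Let $N$ and $P$ be the sets of negative and positive leaves, and put $N^\circ=N\setminus\{a\}$. From now on the generators of $G$ are the $x_n$ with $n\in N^\circ$.

\subsection{The definition}

Consider the following data:
\begin{itemize}
\item a function $\phi\colon N\to P$, with a linear order on each fibre;
\item for each $p\in P$, a morphism $f_p$ of $\cx_+$ whose codomain is the label of $p$, and whose domain is the label of the greatest element of $\phi^{-1}(p)$, or $I$ if the fibre is empty;
\item for each $n\in N^\circ$, a conjugate $w_n$ of $x_n$, where $w_n=x_n$ unless the flavour is braided.
\end{itemize}
An \emph{event} is either a leaf other than a root, or a symbol $\hat n$ with $n\in N^\circ$. If $p$ has fibre $n_1<\cdots<n_r$, form the lists
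\[ L_p=\hat n_1,\ch(n_1),\ldots,\hat n_r,\ch(n_r)\qquad\text{and}\qquad R_p=\ch(p), \]
leaving out $\hat a$. Each event appears exactly once among all these lists. We say that it \emph{belongs to} $p$ if it appears in $L_p$ or $R_p$.

Suppose that the relation ``belongs to'' has no cycles on $P$, so that it makes $P$ a tree with root $c$. We can then define sets $E(-)$ and elements $W(-)$ of $G$ recursively. For $n\in N^\circ$ put
\[ E(n)=\{n\},\qquad E(\hat n)=\{\hat n\},\qquad W(n)=x_n^{-1},\qquad W(\hat n)=w_n. \]
For $p\in P$, let $E(p)$ be the union of $\{p\}$ and the $E(e)$ with $e$ belonging to $p$. Let $W(p)$ be the product of the $W(e)$ as $e$ runs forwards through $L_p$ and then backwards through $R_p$.

When fully expanded, $W(c)$ has one factor for each $n$ and each $\hat n$. We call the resulting order on these events the \emph{contour}. Finally, write $m\leadsto e$ if $x_m$ occurs in $w_n$ for some $\hat n\in E(e)$.

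\begin{definition}\label{def:net}
The data above form a \emph{net} from $A$ to $C$ if the following hold.
\begin{enumerate}[(a)]
\item The root $a$ is the least element of $\phi^{-1}(c)$.
\item Every negative leaf which is not greatest in its fibre has label $I$.
\item The relation ``belongs to'' has no cycles on $P$.
\item If $x_m$ occurs in $w_n$ and $m$ belongs to $p$, then $\hat n\in E(e)$ for some $e$ belonging to $p$. If this $e$ is in the same list as $m$, then it comes after $m$.
\item There is no $p$ with entries $e$ before $m$ in $L_p$, and $e'$ before $m'$ in $R_p$, such that $m\leadsto e'$ and $m'\leadsto e$.
\item $W(c)=1$.
\end{enumerate}
\end{definition}

\begin{remark}
The generator $x_n$ always occurs in $w_n$. In the symmetric case (f) is automatic. In the plain case it says that no two pairs $\{n,\hat n\}$ cross in the contour. It then implies (e), since a failure of (e) gives the order $\hat m',m,m',\hat m$.
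\end{remark}

\begin{example}
Take the symmetric flavour, with $A=[Y,XZ]$ and $C=[Y,X]Z$ for distinct objects of a discrete category $\cx$. Call the leaves $a,y,z$ and $c,y',z'$. The labels force $\phi(a)=c$, $\phi(z)=z'$, and $\phi(y')=y$. Then $L_c=(y,z)$ and $R_c=(z',y')$, with $z\leadsto z'$ and $y'\leadsto y$. Every condition holds except (e), and so there is no net.
\end{example}

\subsection{From a derivation to a net}\label{sec:der-net}

Let $d$ be a derivation of $A\mid\ \vdash C$, and read it upwards. Each side premise introduces an \emph{auxiliary} stoup $I$. Every other formula in $d$ is a component with some of its outermost arguments removed, and each entry of a context is the whole component of some $n\in N^\circ$.

No rule copies or discards an argument, and axioms have neither arguments nor context. Hence the left and right rules of $d$ are in bijection with the events:
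\begin{itemize}
\item $n\in N^\circ$ corresponds to the $\tL$ or $\hR$ which puts its component into the context;
\item $\hat n$ corresponds to the $\pass$ which takes it out;
\item $p\in P\setminus\{c\}$ corresponds to the $\hL$ or $\tR$ which makes its component the succedent of a side premise.
\end{itemize}

The sequents whose succedent has head $p$ form a path, the \emph{thread} of $p$. It ends in an axiom, which we take as $f_p$. We take the ordered fibre of $p$ to consist of the successive heads of the non-auxiliary stoups in this thread. The left rules in the thread are then $L_p$, in order, and the right rules are $R_p$.

We \emph{grade} $d$ by giving a degree in $G$ to each entry of each context. The component of $n$ enters with degree $x_n$. At a rule $\br$ whose conclusion has degrees $u$, the premise has degrees $\beta u$. All other rules carry degrees unchanged. Let $w_n$ be the degree of the component of $n$ when it is removed by the rule $\hat n$. The degrees of a context form a graded list, which determines the context, and we identify the two.

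\begin{proposition}\label{prop:der-net}
These data form a net.
\end{proposition}

\begin{proof}
Conditions (a) and (b), and the types of the $f_p$, are clear from the rules. If $q$ belongs to $p$ then the thread of $q$ branches off from that of $p$, giving (c). The degrees in a sequent involve only generators introduced below it. So if $x_m$ occurs in $w_n$, the rule $\hat n$ lies above the rule $m$, and this gives (d). If (e) failed, each of $e,m,e',m',e$ would lie strictly below the next in the thread of $p$.

For (f), consider a sequent in the thread of $p$, and let $L$ and $R$ be the parts of $L_p$ and $R_p$ lying above it. We claim that the product of its context is the product of the $W(e)$, forwards through $L$ and backwards through $R$. This is true at an axiom. By induction downwards, passing from a main premise to the conclusion multiplies the product on the left by $W(e)$ for a left rule $e$, on the right by $W(e)$ for a right rule $e$, and leaves it unchanged for $\br$. This proves the claim. The last sequent has empty context, so $W(c)=1$.
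\end{proof}

\section{Morphisms as nets}

We show that each net comes from a derivation, and that two derivations have the same net if and only if they have the same value.

\subsection{From a net to a morphism}

Fix a net. To build a derivation we must interleave $L_p$ with $R_p$ and insert braids. The net does not prescribe either choice, so we keep track of all the possible intermediate stages.

A \emph{state} is a triple $t=(p,L,R)$, where $L$ and $R$ are final segments of $L_p$ and $R_p$. Put $t_p=(p,L_p,R_p)$. Let $E_t$ be the union of the disjoint sets $E(e)$ with $e$ in $L$ or $R$. Call $t$ \emph{admissible} if
\[ m\in E_t\ \text{ and }\ x_m\text{ occurs in }w_n\quad\Longrightarrow\quad\hat n\in E_t. \]
A \emph{left move} deletes the first entry $e$ of $L$, and a \emph{right move} deletes the first entry $e$ of $R$. We write $te$ for the result. The move is \emph{legal} if both $t$ and $te$ are admissible.

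\begin{lemma}\label{lem:moves}
Each $t_p$ is admissible. An admissible state with $E_t\neq\emptyset$ has a legal move. If it has two, then each remains legal after the other.
\end{lemma}

\begin{proof}
The first assertion follows from (d). Suppose that $t$ is admissible but $te$ is not. Then $m\leadsto e$ for some $m\in E_{te}$. By (d), this $m$ cannot lie in $E(q)$ for a positive entry $q$ of $te$, nor can it be an entry of the same list as $e$. Thus it is an entry of the other list. In particular, if one list is empty then the only move is legal.

If the first entries $e$ of $L$ and $e'$ of $R$ are both illegal, we obtain $m$ in $L$ and $m'$ in $R$ with $m\leadsto e'$ and $m'\leadsto e$. These relations show that $e$ and $e'$ are not negative leaves, so $e\ne m$ and $e'\ne m'$. This contradicts (e).

The last assertion holds because $E_{tee'}=E_{te}\cap E_{te'}$.
\end{proof}

The \emph{reachable} states form the smallest set which contains $t_c$ and has the following property: if it contains $t$, and $e$ is a legal move from $t$, then it contains $te$, and also $t_e$ if $e\in P$. They are all admissible.

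There is a canonical context for each such state. Let $G_t$ be the subgroup generated by the $x_m$ with $m\notin E_t$, and let $\kappa_t\colon G\to G_t$ be the retraction sending the other generators to $1$. Define the graded list
\[ v_t=\bigl(\kappa_t(w_n)\ :\ \hat n\in E_t,\ n\notin E_t\bigr), \]
ordered by the positions of the $\hat n$ in the contour. We also record what each event takes from the context and what it gives to it. For $n\in N^\circ$ and $q\in P$, put
\[ \inp(\hat n)=(w_n),\qquad \inp(q)=v_{t_q},\qquad \out(n)=(x_n), \]
and let $\inp(n)$, $\out(\hat n)$, and $\out(q)$ be empty.

\begin{lemma}\label{lem:context}
Let $t$ be reachable. Then $v_t$ is part of a basis of $G_t$. For a legal left move $e$ there is a list $u$ with
\[ v_t=\inp(e)\,u\qquad\text{and}\qquad \out(e)\,u\sim v_{te}. \]
For a legal right move there is a list $u$ with $v_t=u\inp(e)$ and $u\out(e)\sim v_{te}$. In both cases $\sim$ is an equality unless $e\in N^\circ$.
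\end{lemma}

\begin{proof}
For any admissible $t$, the factors of $W(c)$ indexed by elements of $E_t$ are consecutive. Let $W_t$ be their product. By admissibility, no $x_m$ with $m\in E_t$ occurs in any other factor. Since $W(c)=1$, it follows that $W_t\in G_t$, and so $W_t=\kappa_t(W_t)$. Now $\kappa_t$ kills both $x_n$ and $w_n$ when $n\in E_t$. Therefore
\begin{equation}\label{eq:product}
W_t\text{ is the product of }v_t.
\end{equation}

The list $v_{t_c}$ is empty. Suppose that $v_t$ is part of a basis of $G_t$, and let $e$ be a legal left move; right moves are treated in the same way. We prove the displayed relations, and show that the basis property passes to $te$, and to $t_e$ when this is defined.

If $e=\hat n$ then $\kappa_t=\kappa_{te}$. As $te$ is admissible, no generator occurring in $w_n$ is indexed by an element of $E_{te}$. Hence $n\notin E_t$ and $\kappa_t(w_n)=w_n$, so that $v_t=(w_n)v_{te}$.

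If $e=q\in P$ then $E_t$ is the disjoint union of $\{q\}$, $E_{t_q}$, and $E_{te}$. Both $t_q$ and $te$ are admissible. So when $\hat n$ lies in one of the last two sets, no generator occurring in $w_n$ is indexed by an element of the other. Hence $v_t=v_{t_q}v_{te}$. In these two cases the basis property is inherited, since we pass to a sublist and adjoin generators to $G_t$.

If $e=m\in N^\circ$ then $\hat m\in E_t$, so $(x_m)v_t$ and $v_{te}$ have the same support. They have the same product by \eqref{eq:product}, since $W_t=x_m^{-1}W_{te}$. The first is part of a basis of $G_{te}$, and so of $G$. Lemma~\ref{lem:artin} gives $(x_m)v_t\sim v_{te}$, and therefore $v_{te}$ is also part of a basis of $G_{te}$.
\end{proof}

A state $t=(p,L,R)$ also determines a stoup $A_t$ and a succedent $C_t$. To obtain $C_t$, remove from the component of $p$ the arguments whose heads have been deleted from $R_p$. To obtain $A_t$, start with $A$ if $p=c$ and with $I$ otherwise, and go through the deleted entries of $L_p$. A leaf removes the outermost argument. A symbol $\hat n$ replaces the current formula, which is $I$ by (a) and (b), with the component of $n$. When $E_t$ is empty, $f_p$ is a morphism $A_t\to C_t$.

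Define the \emph{realisations} of a reachable state $t$ to be the graded derivations of sequents $A_t\mid u\vdash C_t$ obtained inductively as follows:
\begin{itemize}
\item if $E_t$ is empty, take the axiom $f_p$;
\item apply $\br$ to a realisation of $t$;
\item for a legal move $e$, apply the rule corresponding to $e$ to a realisation of $te$, using a realisation of $t_e$ as side premise if $e\in P$.
\end{itemize}
In the last clause, the entry moved by a rule $n$ must have degree $x_n$, and the entry moved by a rule $\hat n$ is given degree $w_n$.

The realisations of $t_c$ with empty context are exactly the derivations of $A\mid\ \vdash C$ with the given net. Indeed, each sequent of such a derivation determines a state, as in the proof of Proposition~\ref{prop:der-net}. That state is admissible because $\hat n$ lies above $m$ whenever $x_m$ occurs in $w_n$. The converse holds by construction.

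Call two realisations of $t$, with contexts $u,u'$ and values $f,f'$, \emph{equivalent} if there is a braid $\beta$ with $u'=\beta u$ and $f=f'\circ\beta$.

\begin{proposition}\label{prop:realise}
Each reachable state $t$ has a realisation with context $v_t$, and all its realisations are equivalent. In particular, every net is the net of a derivation, and derivations with the same net have the same value.
\end{proposition}

\begin{proof}
Use induction on the size of $E_t$, the empty case being trivial. For existence, choose a legal move $e$ by Lemma~\ref{lem:moves}. Take a realisation of $te$ with context $v_{te}$, and if necessary one of $t_e$ with context $v_{t_e}$. By Lemma~\ref{lem:context}, applying $\br$ and then the rule $e$ gives a realisation with context $v_t$.

Now take two realisations of $t$. Up to equivalence, we may assume that neither ends in $\br$.

\subsubsection*{Step 1: both end in the same move $e$}
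By induction, corresponding premises are equivalent. If $e\notin N^\circ$, place the braids for the premises side by side, adding a trivial strand in the case of $\pass$. The resulting braid is an equivalence between the conclusions, by naturality and Lemma~\ref{lem:bar}(iii).

Suppose that $e=m\in N^\circ$ is a left move. The premises have contexts $(x_m)u$ and $(x_m)u'$, and are equivalent by some braid $\beta$. Both contexts lie in the orbit of $v_{te}$, so each is part of a basis. Also $u$ and $u'$ have the same support and product. By Lemma~\ref{lem:artin} we have $u'=\beta_0u$ for some $\beta_0$. By the uniqueness in that lemma, $\beta$ is $\beta_0$ with a trivial strand added on the left. So $\beta_0$ is an equivalence between the conclusions. For a right move the trivial strand is on the right, and we use naturality of transposition.

\subsubsection*{Step 2: one ends in a left move $e$ and the other in a right move $e'$}
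By Step~1, it is enough to find one realisation of each kind with the same context and value. The state $tee'$ is reachable in either order, by Lemma~\ref{lem:moves}. The lists $\inp(e)$ and $\inp(e')$ have disjoint supports, so $v_t=\inp(e)\,u\inp(e')$ for some $u$. We claim that
\begin{equation}\label{eq:diamond}
\out(e)\,u\out(e')\sim v_{tee'}.
\end{equation}
If $e\notin N^\circ$ then $v_{te}=u\inp(e')$, and the claim is Lemma~\ref{lem:context} for the move $e'$ from $te$. The case $e'\notin N^\circ$ is similar. If both lie in $N^\circ$, then $(x_e)u(x_{e'})\sim v_{te}(x_{e'})\sim v_{tee'}$.

Choose a realisation of $tee'$ whose context is the left side of \eqref{eq:diamond}. Choose also any side premises needed for $e$ and $e'$, with contexts $\inp(e)$ and $\inp(e')$. The two rules can now be applied in either order, with no braid between them, and the final context is $v_t$.

On values, the left rule is precomposition with $k\Gamma$, where $\Gamma$ is the rest of the context and
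\[ k\colon A_t\inp(e)\to A_{te}\out(e) \]
is $\lambda$, an identity, or $\epsilon\circ\bar g$. The right rule turns maps $Y\out(e')\to C_{te'}$ into maps $Y\inp(e')\to C_t$, naturally in the object $Y$. Naturality with respect to $ku$ says that the two orders give the same value.

For the final assertion take $t=t_c$. The context is empty, so equivalent realisations have equal values.
\end{proof}

\subsection{From a morphism to a net}

It remains to see that different nets give different morphisms. A single model suffices for this.

Let $H=G$ in the braided case, and let $H$ be trivial otherwise. Let $O$ be the crossed $H$-set $H\times H\times\mathbb N$, with
\[ h(y,z,j)=(hyh^{-1},hz,j),\qquad |(y,z,j)|=y. \]
The action is free. We call $j$ the \emph{name} of the element. Interpret the free category in $\crr(H)_O$ by sending $X\in\cx$ to the product of $O$ with the set of arrows of $\cx$ with codomain $X$. The second factor has trivial action and degree, and morphisms of $\cx$ act on it by composition.

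\begin{proposition}\label{prop:separate}
If the values of two derivations $d,d'$ of $A\mid\ \vdash C$ have the same image in $\crr(H)_O$, then $d$ and $d'$ have the same net.
\end{proposition}

\begin{proof}
An element of the interpretation of a formula consists of an element for its head and a \emph{block} for each argument $B$. Here a block is an element of $O^*\otimes B$: that is, an element of $O$, which we call the \emph{port}, together with an element of $B$. Entries of a context likewise contribute blocks. The degree of a block always means its degree in $O^*\otimes B$. Thus an element of $A\times C$ has one coordinate for each leaf, and one port coordinate for each leaf other than the roots. We call all these positions \emph{terminals}.

A \emph{colouring} of a derivation assigns elements to the stoup and succedent, and blocks to the context, of each sequent. All coordinates must be carried unchanged through the rules, subject to the following.
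\begin{itemize}
\item The auxiliary stoup in the thread of $p$ carries the port of $p$.
\item At a rule $\hat n$, the stoup $I$ and the port of $n$ carry the same element.
\item At an axiom, the two sides carry the same element of $O$. If they also carry arrows, then that of the succedent is $f_p$ composed with that of the stoup.
\item At $\br$, the blocks are transformed by the braiding of $\crr(H)$. So each is moved as a whole by an element of $H$, and their degrees change by the Artin action.
\end{itemize}
In the model, $\bar g$ relates the blocks $\gamma$ to the block $(o,b)$ just when $g$ relates $(o,\gamma)$ to $b$. Comparing with the table of rules, we see that the value of a derivation relates two elements just when they extend to a colouring.

Each $\pass$ and each $\ax$ compares two terminals, which we call \emph{linked}. If $p$ has fibre $n_1<\cdots<n_r$, its thread gives the links
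\[ \{\text{port of }p,\ \text{port of }n_1\},\qquad \{n_j,\ \text{port of }n_{j+1}\},\qquad \{n_r,\ p\}. \]
The first is omitted if $p=c$, and if $r=0$ then $p$ is linked to its own port. The links form a perfect matching of the terminals, and this matching determines $\phi$ and the orders on its fibres.

\subsubsection*{Step 1: a colouring of $d$}
Work downwards from the axioms. At each axiom choose an element of $O$ with a new name and, where arrows are needed, use an identity and $f_p$. At each rule $\hat n$ we may choose the port of $n$ freely. Give it a new name and, in the braided case, a degree such that the block has degree $w_n$. At every other rule the colouring of the premises extends uniquely to the conclusion. In the braided case, the degrees of the blocks then agree throughout with the grading of Section~\ref{sec:der-net}, since the Artin action is invertible.

Let $\xi$ be the resulting element of $A\times C$. By hypothesis, $\xi$ also extends to a colouring of $d'$.

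\subsubsection*{Step 2: the links and arrows agree}
Names and arrows are fixed by $H$. So two terminals have the same name in $\xi$ just when they are linked in $d$, and terminals linked in $d'$ must have the same name. The two perfect matchings are therefore equal. Looking at the arrows in $\xi$ gives $f'_p\circ1=f_p$. This completes the plain and symmetric cases.

\subsubsection*{Step 3: the words agree}
For a leaf $k$ other than a root, let $\xi_k$ be the block of its component in $\xi$. Follow this block upwards through $d$ until the component becomes a stoup or a succedent. On the way it is only ever moved as a whole, so it arrives as $J_k\xi_k$ for some $J_k\in H$. This element is unique, as the action is free. Put $J_a=J_c=1$. Define $J'_k$ in the same way using $d'$, and put $K_k=J'_kJ_k^{-1}$.

Stoups and succedents are never acted on by $H$. Suppose that a terminal of $k$ is linked to a terminal of $l$, and that their $O$-coordinates in $\xi$ are $o$ and $o'$. Then $J_ko=J_lo'$ and $J'_ko=J'_lo'$. By freeness $J_l^{-1}J_k=(J'_l)^{-1}J'_k$, or equivalently $K_k=K_l$. Thus $K_n=K_{\phi(n)}$ for every $n\in N$.

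If $q\neq c$ is positive, its block goes straight from the component of its parent to a side premise. So $J_q=J_{\pi q}$ and $J'_q=J'_{\pi q}$. It follows that $K_q=K_p$ whenever $q$ belongs to $p$. Since $K_c=1$, condition (c) gives $J'_k=J_k$ for every leaf $k$.

In both colourings, therefore, the block of $n\in N^\circ$ enters the context as $J_{\pi n}\xi_n$ and leaves it as $J_n\xi_n$. By Step~1 these have degrees $x_n$ and $w_n$. The first fact shows, working upwards, that the degrees of the blocks in $d'$ agree with the grading of $d'$. The second then gives $w'_n=w_n$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\cx$ be a small category, and let the flavour be plain, symmetric, or braided. In each of $\F(\cx)$ and $\Fc(\cx)$, the morphisms $A\to C$ are in bijection with the nets from $A$ to $C$. The bijection sends the value of a derivation to its net.
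\end{theorem}

\begin{proof}
Every morphism is the value of a derivation by Proposition~\ref{prop:cut}. This derivation has a net by Proposition~\ref{prop:der-net}, and the net depends only on the morphism by Proposition~\ref{prop:separate}. The resulting function is bijective by Proposition~\ref{prop:realise}.
\end{proof}

\begin{corollary}
For each flavour, the canonical functor $\F(\cx)\to\Fc(\cx)$ is fully faithful. With or without homs, the canonical functors from the plain free category to the symmetric and braided ones are faithful.
\end{corollary}

\begin{proof}
These functors preserve the values of derivations. The definition of a net between formulas without homs is the same in $\F(\cx)$ and $\Fc(\cx)$. A plain net is determined by $\phi$, the orders, and the $f_p$, and these do not depend on the flavour in which a plain derivation is read.
\end{proof}

Let $\ct$ be the category of framed oriented tangles, which is the free ribbon category on an object $O$ \cite{Shum}. Let $\ck$ be the free compact closed category on an object $O$, whose morphisms are Kelly--Mac Lane graphs with closed loops \cite{KL}.

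\begin{corollary}\label{cor:tangle}
For the braided flavour, the structure-preserving functor $\Fc(1)\to\ct_O$ sending the generator to $O$ is faithful. For the plain and symmetric flavours, so is the corresponding functor $\Fc(1)\to\ck_O$.
\end{corollary}

\begin{proof}
Fix $A$ and $C$. When $\cx=1$, the interpretation in Proposition~\ref{prop:separate} sends the generator to $O$. By the universal properties it factors through $\ct_O$, and through $\ck_O$ when $H$ is trivial. So two morphisms $A\to C$ with the same image have the same net, and are equal.
\end{proof}

In the plain and symmetric cases, the graph of a morphism is the matching of terminals described above. Nets are thus composed by following paths.

\section{The free categories without internal homs}

We finish by spelling out Theorem~\ref{thm:main} for $\F(1)$, where the conditions simplify considerably.

\subsection{The braided and symmetric cases}

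Now $N$ is the set of leaves of $A$ and $P$ is that of $C$. Each is a planar rooted tree, whose depth-first order is the left-to-right order of the leaves. Write $k\preceq l$ if $k$ is an ancestor of $l$ or is equal to it.

Given $\phi\colon N\to P$ with ordered fibres, order $N$ first by the left-to-right position of $\phi(n)$ and then within fibres. Call this order $\lhd$. Say that $\phi$ \emph{respects generators} if the leaves of $A$ labelled by the generator are greatest in their fibres, and are mapped bijectively to the leaves of $C$ so labelled. Let $y_n$ be the product, from left to right, of the $x_m$ with $\pi m=n$.

\begin{theorem}\label{thm:nohom}
For the braided flavour, a morphism $A\to C$ in $\F(1)$ amounts to a function $\phi\colon N\to P$ with linearly ordered fibres, and conjugates $w_n$ of $x_n$ for $n\in N^\circ$, such that
\begin{enumerate}[(i)]
\item $a$ is least in $\phi^{-1}(c)$, and $\phi$ respects generators;
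\item if $x_m$ occurs in $w_n$, then $\phi(\pi m)\preceq\phi(n)$ and $\pi m\lhd n$;
\item $\prod_{n\in N}w_ny_n^{-1}=1$, where the product is taken in the order $\lhd$ and $w_a=1$.
\end{enumerate}
For the symmetric flavour, it amounts to a function $\phi$ preserving the root and $\preceq$, together with a linear extension of $\preceq$ on each fibre, such that $\phi$ respects generators.
\end{theorem}

\begin{proof}
All entries of $R_p$ are positive leaves, and no entry of $L_p$ is. So (c) and (e) of Definition~\ref{def:net} are automatic, and $\hat n\in E(p)$ just when $p\preceq\phi(n)$. Conditions (a) and (b), with the existence of the $f_p$, amount to (i). The leaf $m$ belongs to $\phi(\pi m)$, so (d) becomes (ii). The contour is the concatenation of the $L_p$ from left to right, so (f) becomes (iii).

In the symmetric case (iii) is automatic, and (ii) applies only with $m=n$. It says that $\phi$ preserves $\preceq$, and that a parent precedes its child when they share a fibre. The fibres of a $\preceq$-preserving function are convex for $\preceq$, so the latter condition says that their orders extend $\preceq$.
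\end{proof}

\begin{example}
Let $X$ be the generator and $A=C=(X(XX))X$, with leaves $0,1,2,3$. Let $\phi$ be the identity. Then $w_1=x_1$ and $(w_2,w_3)=\sigma_1^2(x_2,x_3)$ satisfy (iii). But $x_2$ occurs in $w_3=x_2x_3x_2^{-1}$, and the parent $1$ of $2$ is not an ancestor of $3$, so (ii) fails. Thus condition (ii) cannot be tested on the underlying symmetric morphism.
\end{example}

\subsection{The plain case}

We now use the notation of \cite{BL}. An object of $\Fsk$ is a triple $(\mathbf m,u,S)$, in which $\mathbf m=\{0,\ldots,m-1\}$ is the set of leaves, $u$ is the set of those labelled by the generator, and $S$ is the bracketing. For $j<m-1$, the left bracketing function $\ell_S(j)$ is the first leaf of the left factor of the tensor lying between $j$ and $j+1$. In our terms, $\ell_S(j)=\pi(j+1)$.

\begin{theorem}\label{thm:plain}
The morphisms $(\mathbf m,u,S)\to(\mathbf n,v,T)$ of $\Fsk$ are the order-preserving functions $\phi\colon\mathbf m\to\mathbf n$ which preserve $0$, respect generators, and preserve $\preceq$. The last condition is equivalent to
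\begin{equation}\label{eq:correct}
\phi(\ell_S(j))\le\ell_T(h)\qquad\text{whenever }\phi(j)\le h<\phi(j+1).
\end{equation}
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:nohom} applies with $w_n=x_n$. Given (i) and (ii), each $n$ precedes $\hat n$ in the contour. Condition (iii) says that these pairs do not cross. Equivalently, each $\hat n$ matches the most recently listed leaf which is not yet matched. The children of $n$ are listed from right to left immediately after $\hat n$, so this says that $\lhd$ is the depth-first order. In other words, $\phi$ is order-preserving and its fibres have the induced orders. Conversely these conditions give (iii), and under them (ii) says just that $\phi$ preserves $\preceq$.

For the last assertion, note that the descendants of a leaf $k$, including $k$, form an interval starting at $k$. Hence for $k\le l$,
\begin{equation}\label{eq:anc}
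k\preceq l\quad\Longleftrightarrow\quad k\le\ell(h)\text{ for all }h\text{ with }k\le h<l.
\end{equation}
Suppose that $\phi$ preserves $\preceq$. Then $\phi(\ell_S(j))\preceq\phi(j+1)$ and $\phi(\ell_S(j))\le\phi(j)$, so \eqref{eq:anc} gives \eqref{eq:correct}.

Conversely, assume \eqref{eq:correct}, and let $k\preceq l$ and $\phi(k)\le h<\phi(l)$. Choose $j$ with $k\le j<l$ and $\phi(j)\le h<\phi(j+1)$. Then $k\le\ell_S(j)$, and so $\phi(k)\le\phi(\ell_S(j))\le\ell_T(h)$. By \eqref{eq:anc} we have $\phi(k)\preceq\phi(l)$.
\end{proof}

\begin{remark}\label{rmk:correction}
Preserving $0$ and respecting generators are conditions (a) and (b) of \cite[Theorems~4.10 and~4.11]{BL}. The remaining condition there is the case $h=\phi(j+1)-1$ of \eqref{eq:correct}. This suffices when $\phi$ is surjective, but not in general.

Take the objects $X(XX)$ and $(XX)(IX)$, with $\ell_S=(0,1,2)$ and $\ell_T=(0,0,2,3)$, and let $\phi=(0,1,3)$. The conditions of \cite{BL} hold, while \eqref{eq:correct} fails at $j=h=1$. If $\phi$ were a morphism, composing it with $1\lambda$ would give a morphism $X(XX)\to(XX)X$, which those same conditions exclude.

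The discrepancy arises where the proof in \cite{BL} converts right bracketing functions into left ones along an injection. The criterion for injections in \cite[Proposition~4.7]{BL}, which uses right bracketing functions, correctly rejects this $\phi$.
\end{remark}

\end{document}
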